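# Unsupervised learning of first-order phase diagrams at the optimal rate using adaptive two-times clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clustering of spin configurations is widely used to draw phase diagrams, usually on a fixed grid and without error bounds. We give an adaptive form of two-times clustering and prove that it is optimal for first-order phase diagrams. It applies at low temperature to finite-range classical models satisfying the Peierls condition, with any fixed number of control parameters. No labels, energies, coupling constants, symmetries or number of phases are supplied. If the interaction range has a known bound, a total of $N$ observed spins determines the whole diagram with error $O(1/N)$. Without that bound, the same rate holds up to logarithms. No method can beat $1/N$, and no method with sampling points fixed in advance can beat $N^{-1/2}$. We also find the optimal cost when the lattice size is limited. The results are applied to the Ising, Potts and Blume-Capel models.

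## I. INTRODUCTION

Machine learning became a common tool for mapping phase diagrams after Carrasquilla and Melko trained a neural network on spin configurations [1]. Unsupervised methods remove the need for labeled examples. They include principal component analysis [2], learning by confusion [3], diffusion maps [4], generative classifiers [5] and autonomous phase discovery [6]. Active learning can reduce the number of parameter points visited [7]. The support for these methods is mainly numerical.

Wu, Li and Zhang [8] addressed a basic difficulty: degenerate ordered states form separate clusters although they belong to one phase. Their two-times clustering first extracts "perfect" configurations at each parameter point, using the energy to choose the number of clusters. It then clusters across the parameter space and merges clusters that overlap. Their main example uses 100 configurations at each point of a $51\times51$ grid. They give no bound on the error or on the data required.

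Rigorous results exist for neighboring problems. Comets showed that one large sample consistently reveals the stationary Gibbs states at the sampled parameter [9]. Huang *et al.* proved guarantees for supervised phase classification [10]. Liu, Preskill and Huang certify gapped quantum phase diagrams, with the Hamiltonian given as input [11]. Closest to our question, Cai and Li count the spins needed to locate one zero-temperature transition along one known field [12]. With a fixed boundary field, accuracy $\varepsilon$ costs $\Theta(\varepsilon^{-2})$ spins at fixed temperature and $\Theta(\varepsilon^{-3})$ from ground states. Our setting differs: we learn a whole positive-temperature diagram from periodic samples, with unknown couplings to the controls.

In this paper we show that this task costs $\Theta(\varepsilon^{-1})$ spins for every fixed number of control parameters. Up to a constant factor, the whole diagram is as cheap as one transition point. Every fixed grid, including that of Ref. [8], needs $\Omega(\varepsilon^{-2})$ spins however the data are processed.

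Several ingredients are known. The populations of coexisting states measure their free-energy difference [13,14], and this underlies precise numerical estimates of transition points [15]. Adaptivity improves the scaling in single-parameter thermal and critical metrology [16]. Our elimination scheme and choice of sampling points come from linear bandits [17,18], and we distribute failure probabilities as in Ref. [12]. The new step is to show that, near coexistence, the free-energy differences lie extremely close to a known space of low dimension. A few population measurements then calibrate all the boundaries at once.

As in Ref. [8], the main example is the Blume-Capel (BC) model,

$$H=-J_x\sum_{\langle i,j\rangle_x}S_iS_j-J_y\sum_{\langle i,j\rangle_y}S_iS_j+D\sum_iS_i^2-h\sum_iS_i,\qquad S_i\in\{0,\pm1\}.\tag{1}$$

Section II describes the two clusterings and the full procedure. Section III proves the error bound, verifies its assumption at low temperature, proves the lower bounds, and treats the examples. Section IV discusses the limitations. All results are analytical.

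## II. METHODS

### A. Models and data

Spins take $q$ values on a periodic cubic lattice of side $L$ and volume $V=L^d$, with $d\ge2$. At a control point $\theta\in\Theta=[0,1]^k$, a configuration $\sigma$ has probability proportional to $e^{-K(\theta)\cdot X(\sigma)}$, where

$$X(\sigma)=\sum_x\xi(\sigma|_{x+\Lambda}),\qquad K(\theta)=K_0+\sum_{i=1}^k\theta_iK_i .\tag{2}$$

Here $\Lambda$ is a cube of side $R$, and $\xi$ takes values in $\mathbb R^m$ with $|\xi|\le1$. We choose the components of $\xi$ so that no $K\neq0$ makes $K\cdot X$ constant on all large lattices. With a complete set of components, Eq. (2) describes every translation-invariant interaction of range $R$, up to a constant. Thus a bound on $R$ is enough to supply $\xi$.

The inverse temperature $\beta$ is absorbed in $K$ and may be one of the controls. The vectors $K_0,\dots,K_k$ are unknown.

The learner chooses $\theta$ and $L\le L_{\max}$ and receives an independent configuration, which we call a snapshot. Each choice may depend on earlier snapshots. The cost $N$ is the total number of spins received. All sides $L$ are multiples of an integer $p$, a common period of the ordered states. The learner knows $d,q,k,p$ and the constant $B$ introduced below.

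### B. Two-times clustering

#### 1. The first clustering

Split the lattice into the $p^d$ sublattices of spacing $p$. On each sublattice, record the spin value held by a strict majority of sites, or a blank if there is none. The resulting pattern is the *label* of the snapshot, and snapshots with equal labels form a cluster. A label without blanks is a periodic perfect configuration. There are $r=(q+1)^{p^d}$ possible labels, and we are not told which ones occur.

Let $Z_{a,L}(K)$ be the partition function restricted to label $a$. Define the population and the finite-size free energy of that label by

$$\pi_{a,L}=\frac{Z_{a,L}}{\sum_bZ_{b,L}},\qquad \phi_{a,L}=-\frac1V\ln Z_{a,L}.$$

We use the following finite-size form, which Sec. III B establishes at low temperature.

**Assumption FS.** There is a constant $B\ge1$ with $|K(\theta)|\le B$ and $|K(\theta)-K(\theta')|\le B\|\theta-\theta'\|_\infty$. Let $W$ be the $1/B$-neighborhood of $K(\Theta)$. Each label has a function $f_a$ on $W$. It is either identically $+\infty$, or twice differentiable along every line with both derivatives bounded by $B$. With $f=\min_af_a<\infty$ and $g_a=f_a-f$,

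$$\left|Z_{a,L}\,e^{Vf}-e^{-Vg_a}\right|\le Be^{-L/B}\qquad(K\in W,\ L\ge B).\tag{3}$$

By Eq. (3), $f$ is the bulk free energy. The population of $a$ stays positive as $L\to\infty$ exactly when the gap $g_a$ vanishes, and we then call $a$ *stable*. The phase diagram is the map from $\theta$ to its set of stable labels. Writing $g_a(\theta)$ for $g_a(K(\theta))$, each finite gap is $2B^2$-Lipschitz in $\theta$.

#### 2. The second clustering

Two labels are *degenerate* if $Z_{a,L}=Z_{b,L}$ for all $\theta$ and $L$. This holds whenever a translation, rotation or spin permutation preserves all the Hamiltonians and maps one label to the other.

The procedure below produces shrinking lists $A_0(\theta)\supset\dots\supset A_n(\theta)$ of candidate labels on a grid $\Gamma$. Among the labels that occur in the final lists, we link $a$ and $b$ if, for all $\theta\in\Gamma$,

$$a\in A_n(\theta)\Rightarrow b\in A_{n-1}(\theta),\qquad b\in A_n(\theta)\Rightarrow a\in A_{n-1}(\theta).\tag{4}$$

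The connected components are the phases. This is a version of the overlap test of Ref. [8], with a safety margin. We apply it only after the boundaries are located, for a reason explained in Sec. III D.

### C. Total steps

Let $\varepsilon$ be the target accuracy and $\delta$ the allowed failure probability. The procedure has two variants. Variant I does not know $\xi$ or $R$, while variant II knows $\xi$.

Constants $c,C,\varepsilon_0>0$ depend only on $d,q,k,p,B$, and on $\xi$ in variant II. We take $\varepsilon_0$ small enough that the finitely many comparisons below, between powers of $\eta$ and powers of $\ln(1/\eta)$, hold for all $\eta\le\varepsilon_0$.

Put $\varepsilon_j=4^{-j}\varepsilon_0$, and let $n$ be the first index with $\varepsilon_n\le\varepsilon$. Let $L_j$ be the largest multiple of $p$ not exceeding $\min(\varepsilon_j^{-1/d},L_{\max})$, and put $V_j=L_j^d$. Choose a grid $\Gamma$ of $O(\varepsilon^{-k})$ points within distance $\varepsilon_n/(8B^2)$ of every $\theta$. Snapshots are taken at very few of these points.

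A *dictionary at tolerance $\eta$* for the pair $(a,b)$ is a partition of $\Theta$ into $G$ cells, with known functions $F^0(\theta)\in\mathbb R$ and $\psi(\theta)\in\mathbb R^M$ on each cell. We require that each cell have a vector $w$, which need not be known, such that

$$|f_a-f_b-F^0-w\cdot\psi|\le\Delta:=\frac{\eta}{80M}\quad\text{wherever } g_a,g_b\le\eta.\tag{5}$$

Let $\ell$ be the smallest multiple of $p$ with $\ell\ge4B\ln(1/\eta)$. The two variants use the following dictionaries.

- **Variant I.** The cells are cubes of side $1/\lceil2B\ell^d\rceil$. We set $F^0=0$, and $\psi$ lists the monomials in $\theta$ of degree at most $t=\lceil4\log_2(1/\eta)\rceil$.
- **Variant II.** There is one cell. We first obtain a rough affine estimate $\hat K(\theta)$ from Lemma 3. With $\Phi=\phi_{a,\ell}-\phi_{b,\ell}$, we set $F^0=\Phi(\hat K(\theta))$ and $\psi=(1,\theta)\otimes\nabla\Phi(\hat K(\theta))$. Thus $M=m(k+1)$.

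The phase diagram is obtained in three steps.

(a) *Initial scan.* Choose a coarse grid within distance $\varepsilon_0/(32B^2)$ of every $\theta$. At each coarse point take $C\ln(1/\delta)$ snapshots of side $L_0$, and let $\nu_a$ count those with label $a$. For $\theta\in\Gamma$, let $A_0(\theta)$ contain the labels with $\nu_a\ge e^{-V_0\varepsilon_0/2}\max_b\nu_b$ at the nearest coarse point.

(b) *Refinement.* For $j=0,\dots,n-1$, use the dictionaries at tolerance $\eta=\varepsilon_j$. For each pair $(a,b)$ and each cell, let $E$ be the set of points of $\Gamma$ in the cell where both labels belong to $A_j$. Select at most $M$ points $\theta^i\in E$ such that

$$\psi(\theta)=\sum_ic_i(\theta)\psi(\theta^i),\qquad|c_i(\theta)|\le2\qquad(\theta\in E).\tag{6}$$

Such points exist, because a basis of maximal volume gives $|c_i|\le1$ by Cramer's rule. With the bound 2 they can be found in polynomial time [17].

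At each $\theta^i$ take

$$\nu=\left\lceil C(V_j\Delta)^{-2}\ln(CGM/\delta_j)\right\rceil,\qquad\delta_j=2^{j-n-1}\delta,\tag{7}$$

snapshots of side $L_j$. Cluster them and put $y_i=V_j^{-1}\ln(\nu_b/\nu_a)$. On $E$, estimate $f_a-f_b$ by

$$\hat F_{ab}(\theta)=F^0(\theta)+\sum_ic_i(\theta)\left[y_i-F^0(\theta^i)\right],\tag{8}$$

with $\hat F_{aa}=0$. Undefined quantities may be set to zero. Then keep

$$A_{j+1}(\theta)=\Big\{a\in A_j(\theta):\max_{b\in A_j(\theta)}\hat F_{ab}(\theta)\le\tfrac12\varepsilon_{j+1}\Big\}.\tag{9}$$

(c) *Output.* For $\theta\in\Theta$, report the list $A(\theta)$ equal to $A_n$ at the nearest point of $\Gamma$. Group the labels into phases by Eq. (4).

## III. RESULTS

### A. Accuracy and cost

Define

$$N_*(\varepsilon)=\frac1\varepsilon+\frac1{\varepsilon^2L_{\max}^d}.$$

**Theorem 1.** *Suppose Assumption FS holds. Let $0<\varepsilon<\varepsilon_0$ and $0<\delta\le1/8$. Let $L_{\max}\ge4B\ln(4/\varepsilon)$ be a multiple of $p$ or infinite. With probability at least $1-\delta$, both of the following hold.*

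*(i) For all $\theta\in\Theta$ simultaneously,*

$$\{a:g_a(\theta)=0\}\subset A(\theta)\subset\{a:g_a(\theta)\le\varepsilon\}.\tag{10}$$

*(ii) Degenerate labels satisfy Eq. (4). If $a$ and $b$ satisfy Eq. (4), then each has gap at most $4\varepsilon$ wherever the other is stable.*

*On every run, the number of spins used is at most*

$$CN_*(\varepsilon)\,[\ln(1/\varepsilon)]^{k(d+3)+1}\ln(1/\delta)\quad\text{in variant I},$$

$$CN_*(\varepsilon)\ln(1/\delta)\quad\text{in variant II}.$$

By (i), every true coexistence point is reported, and at a reported one the free energies agree within $\varepsilon$. Where they cross transversally, boundaries and multiple points are therefore located within $O(\varepsilon)$.

For a given model and small enough $\varepsilon$, the labels that occur are exactly those that are stable somewhere. By (ii), the second clustering then joins all degenerate labels and never joins labels with different stability regions.

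The proof uses four lemmas. Throughout, $\eta\le\varepsilon_0$.

**Lemma 1.** *If $L\ge4B\ln(1/\eta)$, $K\in W$ and $Vg_a\le1$, then $|\phi_{a,L}-f_a|\le\eta^4$ and $\pi_{a,L}\ge1/(6r)$.*

*Proof.* The right side of Eq. (3) is at most $B\eta^4$, and $e^{-Vg_a}\ge1/e$. Hence $Z_{a,L}e^{Vf_a}=1+x$ with $|x|\le eB\eta^4\le1/20$. Taking logarithms and using $V\ge2eB$ gives the first claim. The second follows from $Z_{a,L}e^{Vf}\ge1/3$ and $\sum_bZ_{b,L}e^{Vf}\le2r$. ∎

The free energy cannot in general be continued analytically through a first-order transition [19]. The next lemma avoids this obstacle by expanding $\phi_{a,\ell}$, the free energy of a lattice of logarithmic size.

**Lemma 2.** *Variant I gives a dictionary with $G=O(\ln^{kd}(1/\eta))$ and $M=O(\ln^k(1/\eta))$.*

*Proof.* The bounds on $G$ and $M$ follow from the definitions. Consider a cell with center $\theta_c$ that contains a point with $g_a\le\eta$. Since $\ell^d\eta\le1$, Lemma 1 gives $|\phi_{a,\ell}-f_a|\le\eta^4$ at every such point.

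For $\theta$ in the cell, put $K_c=K(\theta_c)$ and $v=K(\theta)-K_c$, so that $|v|\le1/(4\ell^d)$. For complex $z$,

$$\frac{Z_{a,\ell}(K_c+zv)}{Z_{a,\ell}(K_c)}=\left\langle e^{-zv\cdot X}\right\rangle,$$

where the average is taken in cluster $a$ at $K_c$. If $|z|\le2$, the exponent has modulus at most $1/2$. The ratio is then within $e^{1/2}-1<2/3$ of 1, so its logarithm is analytic and bounded by $\ln3$.

It follows that $\phi_{a,\ell}(K_c+zv)-\phi_{a,\ell}(K_c)$ is analytic and bounded by 1 on this disk. By Cauchy's estimate, its coefficient of $z^s$ has modulus at most $2^{-s}$. That coefficient is a homogeneous polynomial of degree $s$ in $\theta-\theta_c$. Truncating at degree $t$ and setting $z=1$ leaves an error of at most $2^{-t}\le\eta^4$.

The same holds for $b$. Hence a polynomial of degree $t$ approximates $f_a-f_b$ within $4\eta^4\le\Delta$ at all the required points. ∎

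The rough estimate in variant II uses local conditional probabilities, an idea going back to Besag [20].

**Lemma 3.** *Suppose $\xi$ is known and $0<x\le1$. From $Cx^{-2}\ln(1/\delta)$ spins one obtains an affine $\hat K$ with $\sup_\theta|\hat K(\theta)-K(\theta)|\le x$, with probability at least $1-\delta/4$.*

*Proof.* Take snapshots of side $L_0$, where $L_0\ge2R$ and $V_0\le1/\varepsilon_0$. In each, record the pattern on the cube of side $2R-1$ centered at the origin. Every pattern has probability at least $c$. By Hoeffding's inequality, $Cx^{-2}\ln(1/\delta)$ snapshots determine all the log-probabilities within any prescribed constant multiple of $x$.

For two patterns that differ only at the center, the difference of log-probabilities is a known linear function of $K$. If all these functions vanish, no single-spin change alters $K\cdot X$, so $K=0$. They therefore determine $K$ through a fixed linear left inverse.

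Apply this at $\theta=0$ and at the $k$ unit vectors, with accuracy $x/(2k+1)$, and interpolate affinely. ∎

**Lemma 4.** *Put $\lambda=(160BM)^{-1/2}$. If $\sup_\theta|\hat K-K|\le\lambda\sqrt\eta$, then variant II gives a dictionary at tolerance $\eta$.*

*Proof.* Fix $\theta$ with $g_a(\theta)\le\eta$. The ball of radius $2\sqrt\eta$ around $K=K(\theta)$ lies in $W$. On it, $g_a\le\eta+4B\sqrt\eta\le\ell^{-d}$. By Lemma 1, the difference $\chi=\phi_{a,\ell}-f_a$ obeys $|\chi|\le\eta^4$ on this ball.

Along a unit vector $v$, the second derivative of $\phi_{a,\ell}$ is $-\ell^{-d}\operatorname{Var}(v\cdot X)$, which has modulus at most $\ell^d$. A difference quotient with step $\eta^2$ at $\hat K=\hat K(\theta)$ therefore gives

$$|\partial_v\chi(\hat K)|\le2\eta^2+\tfrac12(\ell^d+B)\eta^2\le\eta.$$

Taylor's formula for $f_a$ on the segment from $\hat K$ to $K$ now yields

$$\left|f_a(K)-\phi_{a,\ell}(\hat K)-\nabla\phi_{a,\ell}(\hat K)\cdot(K-\hat K)\right|\le\eta^4+\lambda\eta^{3/2}+\tfrac12B\lambda^2\eta.$$

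Subtract the same expansion for $b$. The linear term is $w\cdot\psi(\theta)$ with $w=(K_0-\hat K_0,\dots,K_k-\hat K_k)$, which does not depend on $\theta$. The total error is at most $2\eta^4+2\lambda\eta^{3/2}+\eta/(160M)\le\Delta$. ∎

Thus the couplings are needed only to accuracy $\sqrt\varepsilon$. The populations correct the first-order error, and the remaining error is of order $\varepsilon$.

*Proof of Theorem 1.* In variant II, first apply Lemma 3 with $x=\lambda\sqrt{\varepsilon_n}$. This costs $C\varepsilon^{-1}\ln(1/\delta)$ spins and makes the dictionaries valid at every stage, except with probability $\delta/4$.

Since $\varepsilon_n>\varepsilon/4$, the choice of sizes gives, for $0\le j\le n$,

$$L_j\ge4B\ln(1/\varepsilon_j),\qquad V_j\varepsilon_j\le1,\qquad V_j^{-1}\le2^d\varepsilon_j+L_{\max}^{-d}.\tag{11}$$

We prove by induction that, for all $\theta\in\Gamma$,

$$\{a:g_a\le\tfrac14\varepsilon_j\}\subset A_j(\theta)\subset\{a:g_a\le\tfrac34\varepsilon_j\}.\tag{12}$$

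*Initial scan.* Put $x=V_0\varepsilon_0\in[\varepsilon_0,1]$. By Eq. (3), the ratio $\pi_a/\max_b\pi_b$ is within $3B\varepsilon_0^4\le x/24$ of $e^{-V_0g_a}$. Also $\max_b\pi_b\ge1/r$. Hoeffding's inequality therefore puts $\nu_a/\max_b\nu_b$ within $x/12$ of $e^{-V_0g_a}$, for all labels and coarse points, except with probability $\delta/4$.

Moving to the nearest coarse point changes a gap by at most $\varepsilon_0/16$. Both $e^{-5x/16}-e^{-x/2}$ and $e^{-x/2}-e^{-11x/16}$ exceed $x/12$. This proves Eq. (12) for $j=0$.

*Refinement.* Assume Eq. (12) at stage $j$, and condition on all earlier data. At a selected point $\theta^i$, both $a$ and $b$ satisfy the hypotheses of Lemma 1 with $\eta=\varepsilon_j$ and $L=L_j$. Their populations are at least $1/(6r)$, and

$$\left|V_j^{-1}\ln(\pi_b/\pi_a)-(f_a-f_b)\right|\le2\eta^4\le\Delta/2.$$

For $0<x\le1$, the Chernoff bound gives

$$\Pr\left(\left|\ln\frac{\nu_a}{\nu\pi_a}\right|>x\right)\le2e^{-c\nu x^2}.$$

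Take $x=V_j\Delta/4$. There are at most $r^2GM$ selected points. By Eq. (7), every $y_i$ is within $\Delta$ of $F(\theta^i)$, where $F=f_a-f_b$, except with probability $\delta_j$.

Let $\rho=F-F^0-w\cdot\psi$, so that $|\rho|\le\Delta$ on $E$. Equations (6) and (8) give

$$\hat F_{ab}(\theta)-F(\theta)=\sum_ic_i(\theta)\left[y_i-F(\theta^i)+\rho(\theta^i)\right]-\rho(\theta).$$

The modulus of the right side is at most $(4M+1)\Delta\le\varepsilon_j/16=\varepsilon_{j+1}/4$.

The list $A_j(\theta)$ contains a stable label, so $g_a=\max_{b\in A_j(\theta)}(f_a-f_b)$. The maximum in Eq. (9) is thus within $\varepsilon_{j+1}/4$ of $g_a$. This proves Eq. (12) at stage $j+1$. All failure probabilities sum to less than $\delta$.

*Output.* Moving to the nearest point of $\Gamma$ changes a gap by at most $\varepsilon_n/4$. Hence Eq. (12) with $j=n$ implies (i).

For (ii), let $a,b$ be degenerate and $a\in A_n(\theta)$. Equation (3) at side $L_n$ gives

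$$e^{-V_ng_b}\ge e^{-V_ng_a}-2B\varepsilon_n^4\ge e^{-V_n(g_a+\varepsilon_n/4)}.$$

Thus $g_b\le\varepsilon_n=\varepsilon_{n-1}/4$, and $b\in A_{n-1}(\theta)$. Conversely, suppose Eq. (4) holds and $a$ is stable at some point. At the nearest grid point $a\in A_n$, so $b\in A_{n-1}$ and $g_b\le3\varepsilon_n$ there. At the original point $g_b\le4\varepsilon$.

*Cost.* The initial scan uses $C\ln(1/\delta)$ spins. By Eqs. (7) and (11), stage $j$ uses at most

$$r^2GM\nu V_j\le CGM^3N_*(\varepsilon_j)\ln(CGM/\delta_j).$$

We have $N_*(\varepsilon_j)\le16\cdot4^{j-n}N_*(\varepsilon)$, while $\ln(1/\delta_j)$ grows only linearly in $n-j$. The sum over stages is therefore at most $CGM^3N_*(\varepsilon)\ln(CGM/\delta)$, with $G$ and $M$ taken at the last stage. They are constants in variant II and are bounded by Lemma 2 in variant I. ∎

Variant I needs a number of arithmetic operations polynomial in $1/\varepsilon$ and $\ln(1/\delta)$. Variant II visits only $O(\ln(1/\varepsilon))$ parameter points. It must evaluate partition functions of side $O(\ln(1/\varepsilon))$, which takes quasipolynomial time by enumeration.

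### B. Models at low temperature

Let $K^*$ be a coupling vector whose periodic ground states form a finite set $Q$, all of period $p$. Call a site *incorrect* if the cube of radius $R+p$ around it agrees with no ground state. The *Peierls condition* says that changing a ground state in a finite region raises the energy by at least a constant times the number of incorrect sites.

**Proposition.** *If $K^*$ satisfies the Peierls condition, there are $\beta_0,\kappa>0$ with the following property. For $\beta\ge\beta_0$, every affine family with $\sup_\theta|K(\theta)-\beta K^*|\le\kappa\beta$ satisfies Assumption FS for some $B$.*

*Proof.* We use Pirogov-Sinai theory on the torus, as developed in Ref. [13] and in Secs. 3–5 of Ref. [14]. Periodic ground states are treated by passing to block spins. Contours $Y$ are the connected components of the incorrect region, together with their spins.

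Split the partition function as $Z^{\rm big}+\sum_{a\in Q}Z_a^{\rm ext}$. The first term contains the configurations with a contour whose diameter exceeds a fixed fraction of $L$. In $Z^{\rm ext}_a$, all contours are smaller and their common exterior is in state $a$. For small $\kappa$, large $\beta$ and $|K-\beta K^*|<2\kappa\beta$, the theory gives the following facts. Constants in this proof may depend on $K^*$.

1. There are metastable free energies $f_a$, $a\in Q$, defined pointwise in $K$, with bounded first and second derivatives along every line. Their first derivatives differ from those of the ground-state energy densities by a quantity that vanishes as $\beta\to\infty$.
2. Both $Z^{\rm big}e^{Vf}$ and $|Z^{\rm ext}_ae^{Vf}-e^{-Vg_a}|$ are at most $Ce^{-cL}$.
3. If $Lg_a\le1$, the external contours in the ensemble $Z_a^{\rm ext}$ are distributed as the external members of a hard-core polymer gas with weights $0\le z(Y)\le e^{-c\beta|Y|}$.

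It remains to replace the exterior state by our label. If $Lg_a>1$, fact 2 gives $Z_a^{\rm ext}e^{Vf}\le e^{-L^{d-1}}+Ce^{-cL}$, so this whole term is negligible.

Suppose $Lg_a\le1$. Let $v(Y)$ count the sites on or inside $Y$. Then $v(Y)\le C|Y|^d$. Also $v(Y)\le CL|Y|$, since every lattice line that meets the interior meets $Y$.

In the polymer gas, a given set of polymers is present with probability at most the product of their weights. Expanding the product $\prod_Y[1+(e^{v(Y)/L}-1)]$ over the polymers present gives

$$\left\langle e^{\sum_Yv(Y)/L}\right\rangle\le\exp\sum_Yz(Y)\left(e^{v(Y)/L}-1\right)\le\exp\Big(\frac VL\sum_{s\ge1}s^dC^se^{-c\beta s}\Big).$$

Here we used that at most $C^s$ contours of size $s$ contain a given site. In the last sum $c$ and $C$ do not depend on $\beta$, so the sum is below $1/(4p^d)$ for large $\beta$. Markov's inequality gives

$$\Pr\Big(\sum_Yv(Y)\ge\frac V{2p^d}\Big)\le\exp\Big(-\frac{L^{d-1}}{4p^d}\Big).$$

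Outside this event, a strict majority on every sublattice agrees with $a$, so the label is $a$. Since $d\ge2$, all mislabeled configurations together have weight at most $Ce^{-cL}e^{-Vf}$. With fact 2 this proves Eq. (3), where we set $f_a=+\infty$ for $a\notin Q$. ∎

The cost bound in Theorem 1 does not depend on the assumption being true. A large parameter region can therefore be cut into boxes and the procedure run on each. The guarantee holds on every box where the assumption does, whatever happens in the others.

### C. Ising and Potts models

Consider the ferromagnetic Ising or Potts model with arbitrary uniform fields on the spin values. After the fields are shared among the bonds, every minimum-energy bond joins two equal spins. The Peierls condition follows. Theorem 1 thus covers the low-temperature field-driven diagrams, including their multiple points. At zero field it finds the $q$ ordered states and joins them into one phase.

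The Ising model also shows that Theorem 1 is optimal. Take the weight

$$\exp\Big[\beta\sum_{\langle i,j\rangle}\sigma_i\sigma_j+(\theta-u)\sum_i\sigma_i\Big],\qquad u\in[1/4,3/4],\tag{13}$$

with $\beta$ large and fixed and $u$ unknown. These models satisfy Assumption FS with a common $B$.

**Theorem 2.** *Let $\varepsilon\le1/12$ and $\delta\le1/8$. Suppose a method reads at most $N$ spins and achieves Eq. (10) with probability at least $1-\delta$ for every model in Eq. (13). Then*

$$N\ge cN_*(\varepsilon)\ln(1/\delta).$$

*If its sampling points and sizes are fixed in advance, then*

$$N\ge c\,\varepsilon^{-2}\ln(1/\delta).$$

*Proof.* The difference $f_--f_+$ vanishes at $\theta=u$ by symmetry, and its slope is at least 1 by fact 1. A correct output therefore reports coexistence at $u$ and nowhere outside $[u-\varepsilon,u+\varepsilon]$. No output is correct for both $u$ and $u'=u+s$, where $s=3\varepsilon$.

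For one snapshot of volume $V$, the likelihood ratio between $u'$ and $u$ is at most $e^{2sV}$. For the whole record it is at most $e^{2sN}$, because the learner uses the same rules under both models. Applied to the event of being correct for $u'$, this gives $1-\delta\le e^{2sN}\delta$. Hence

$$N\ge\frac1{6\varepsilon}\ln\frac{1-\delta}\delta.\tag{14}$$

Next let $\mathcal D(u)$ be the Kullback-Leibler divergence between the records under $u$ and $u'$. The Bretagnolle-Huber inequality says that the two error probabilities of any test sum to at least $e^{-\mathcal D}/2$ [21]. Thus $\mathcal D(u)\ge\ln(1/(4\delta))$.

Let $\Psi(h)$ be the log-partition function in field $h=\theta-u$. It is convex, with $|\Psi'|\le V$ and $\Psi''\le V^2$. One snapshot contributes the divergence

$$\Psi(h-s)-\Psi(h)+s\Psi'(h)\le\min\left\{\tfrac12s^2V^2,\ s\left[\Psi'(h)-\Psi'(h-s)\right]\right\}.\tag{15}$$

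The first bound and the chain rule give $\mathcal D(u)\le\frac92\varepsilon^2L_{\max}^dN$. Together with Eq. (14), this proves the first claim.

If the points and sizes are fixed, the contributions add with no dependence on the data. The integral of the second bound in Eq. (15) over all $h$ is at most $2s^2V$. Therefore

$$\frac14\ln\frac1{4\delta}\le\int_{1/4}^{1/2}\mathcal D(u)\,du\le18\varepsilon^2N,$$

which proves the second claim. ∎

Variant II is thus optimal up to a constant in accuracy, confidence and lattice size together. Without a size limit, the optimal error is of order $1/N$. With a limit $L_{\max}$ and a budget $N=\nu L_{\max}^d$, it is of order $L_{\max}^{-d}\nu^{-1/2}$, as long as this exceeds the exponentially small floor set by the condition on $L_{\max}$.

The restriction to first-order transitions cannot be dropped. Near the critical point of the two-dimensional Ising model, the specific heat per site on the torus is $O(\ln L)$ [22]. Shift the unknown coupling instead of the field. The corresponding second derivative is then $O(V\ln L)$, and the chain-rule argument gives $N\ln N\ge c\varepsilon^{-2}$ for locating the critical point.

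### D. The Blume-Capel model

For $J_y>0$, Eq. (1) can be written as

$$H=\frac{J_y}2\sum_{\langle i,j\rangle_y}(S_i-S_j)^2+\sum_{\langle i,j\rangle_x}U(S_i,S_j),$$

$$U(s,s')=-J_xss'+\tfrac12(D-J_y)(s^2+s'^2)-\tfrac12h(s+s').$$

Suppose no spin value belongs to two different unordered pairs minimizing $U$. Then each ground state is constant along $y$, and each spin determines its neighbor along $x$. There are finitely many ground states, all of period 2. Every incorrect site is near a bond of positive excess energy, so the Peierls condition holds.

**Ferromagnetic case.** For $J_x>0$,

$$U(s,s')=\tfrac12\left[U(s,s)+U(s',s')\right]+\tfrac12J_x(s-s')^2,$$

so only equal pairs can minimize $U$. The Peierls condition holds at every $(D,h)$. By compactness, any bounded region is covered by finitely many boxes to which the Proposition applies. At low enough temperature, all three first-order lines and their triple point are recovered with error $O(1/N)$.

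**Striped case.** The stripes of Ref. [8] arise for $J_x<0$. For $h\ge0$, the competing energies are

$$U(0,0)=0,\qquad U(+,0)=\tfrac12(D-J_y-h),$$

$$U(+,-)=D-J_y-|J_x|,\qquad U(+,+)=D-J_y+|J_x|-h.$$

The Peierls condition holds inside all four regions. It also holds on the segment $D=J_y+|J_x|$, $0\le h<|J_x|$, where the two $(+,-)$ stripes meet the all-zero state.

On the other four zero-temperature boundaries, the minimizing pairs share a spin value and there are infinitely many ground states. The Proposition does not apply there. Theorem 1 covers every compact set that avoids those four lines, once the temperature is low enough. On such a set it recovers the perfect configurations and joins the translated stripes. It locates the stripe-to-zero boundary with error $O(1/N)$, because the free-energy difference has slope close to $\beta$ in $D$.

This boundary shows why merging must come last. By Eq. (3), the two stripes together have population close to $2/3$ on the true line. If they are merged first and the boundary is drawn at population $1/2$, it is drawn where

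$$L^2(f_{\rm stripe}-f_0)\simeq\ln2.$$

The resulting shift in $D$ is approximately $(\ln2)/(\beta L^2)$, and more snapshots do not reduce it. Equation (8) compares the individual clusters and has no such shift.

## IV. CONCLUSION AND DISCUSSION

We have given a two-times clustering procedure with a complete error analysis. From unlabeled snapshots it recovers the ordered states, their degeneracies and the first-order boundaries. With a known bound on the interaction range, the optimal number of observed spins is

$$\Theta\left[\left(\varepsilon^{-1}+\varepsilon^{-2}L_{\max}^{-d}\right)\ln(1/\delta)\right],$$

for any fixed number of control parameters. Without that bound, the procedure loses only logarithmic factors. When large lattices are available, it needs about the square root of the data required by any fixed grid.

The guarantee concerns independent equilibrium snapshots on periodic lattices, and it does not count the time needed to prepare them. The constants are not optimized, and no numerical test is reported. Continuous transitions and boundaries with infinitely many ground states are outside Theorem 1. These include the thermal critical points and four of the striped BC boundaries studied in Ref. [8]. The Ising bound in Sec. III C shows that critical points can have a slower optimal rate, and finding that rate for general critical lines remains open.
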